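\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,dsfont,cite,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem*{theorem*}{Main Theorem}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathds 1}
\begin{document}

\title{Codegree Density of Suspensions of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ellis, Ivan and Leader disproved the daisy conjecture using dense hypergraphs in which some pairs of vertices lie in no edge. We study the $r$-uniform suspension $S^r(G)$ of a graph with $\chi(G)=t$ when every small set must have large degree. For $t\ge4$ and $\ell\le r-2$, its $\ell$-degree Tur\'an density is at least $1/200$, so the daisy conjecture fails for all these minimum degree conditions. For $t\ge73$, its codegree density is at least $c^{\log^*r}$ for an absolute constant $c>0$. For fixed $r$ and large $t$, we show that the codegree density is $1-\Theta(r/t)$, with the constant determined up to a factor of $2$. In contrast, the positive codegree density is $1-(1+o(1))/t$ for every $r$.
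\end{abstract}

\maketitle

\section{Introduction}
Minimum degree versions of the hypergraph Tur\'an problem ask how dense a hypergraph can be around every small set of vertices while avoiding a fixed $r$-graph $D$. Write $\delta_\ell(H)$ for the least number of edges of an $r$-graph $H$ that contain a given $\ell$-set. The $\ell$-degree Tur\'an density is
\[
\pi_\ell(D)=\lim_{n\to\infty}\frac{\max\{\delta_\ell(H): H \text{ is $D$-free on $n$ vertices}\}}{\binom{n-\ell}{r-\ell}}.
\]
These limits exist \cite{MZ,LM}, and $\pi_1\ge\pi_2\ge\dots\ge\pi_{r-1}$. The first is the Tur\'an density $\pi$. The last is the codegree density $\gamma$ of Mubayi and Zhao.

The suspension $S^r(G)$ of a graph $G$ is obtained by adding the same $r-2$ new vertices to every edge. We write $\mathcal D_{r,t}=S^r(K_t)$, and $\mathcal D_r=\mathcal D_{r,4}$ is the daisy. Bollob\'as, Leader and Malvenuto \cite{BLM} conjectured that $\pi(\mathcal D_r)\to0$ as $r\to\infty$. Ellis, Ivan and Leader \cite{EIL} refuted this by labelling the vertices with vectors of $\mathbb F_2^r$ and taking the bases as edges, and Feng \cite{Feng} improved their constant by working over $\mathbb F_5$. The construction of \cite{EIL} avoids $S^r(G)$ whenever $\chi(G)\ge4$, while $\pi(S^r(G))\le1/r$ if $\chi(G)\le3$; see \cite{PYZ}.

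In these constructions, two vertices with the same label lie in no edge. Their minimum $\ell$-degree is therefore zero for every $\ell\ge2$. The positive codegree density $\gamma^+$ of Halfpap, Lemons and Palmer \cite{HLP} disregards sets that lie in no edge, and for this parameter the linear algebra construction is optimal. After work of Balogh, Halfpap, Lidick\'y and Palmer \cite{BHLP} and of Hou, Hou, Liu, Zeng and Zhang \cite{HHLZZ}, Luo \cite{Luo} proved that
\[
\gamma^+(S^r(G))\le\frac{(t-3)(t-2)^{r-1}}{(t-2)^r-1}\qquad\text{if }\chi(G)=t\ge4,
\]
with equality when $t-2$ is a prime power. Hence $1-\gamma^+(S^r(G))=(1+o(1))/t$ as $t\to\infty$, uniformly in $r$.

This raises the question of whether the uncovered sets are necessary, that is, whether the daisy conjecture becomes true under a genuine minimum degree condition. For $r=3$, Falgas-Ravry, Pikhurko, Vaughan and Volec \cite{FPVV} proved that $\gamma(\mathcal D_{3,3})=1/4$. We know of no earlier work on $\pi_\ell(\mathcal D_{r,t})$ with $\ell\ge2$ and $r$ large. Let $\log^*r$ be the number of times $\log_2$ must be applied to $r$ to reach a value at most $1$.

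\begin{theorem*}
There is an absolute constant $c>0$ such that the following hold for every $r\ge3$ and every graph $G$ with $\chi(G)=t$.
\begin{enumerate}
\item[(a)] If $t\ge4$, then $\pi_\ell(S^r(G))\ge1/200$ for all $1\le\ell\le r-2$.
\item[(b)] If $t\ge73$, then $\gamma(S^r(G))\ge c^{\log^*r}$.
\item[(c)] If $r$ is fixed and $t\to\infty$, then
\[
\frac{r-1-o(1)}{t}\le 1-\gamma(S^r(G))\le\frac{2(r-1)+o(1)}{t}.
\]
\end{enumerate}
\end{theorem*}

By (a), for every $\ell\le r-2$ the $\ell$-degree density of $S^r(G)$ stays bounded away from zero exactly when $\chi(G)\ge4$. By (b), the codegree density of $\mathcal D_{r,73}$ decays, if at all, more slowly than the reciprocal of every iterated logarithm. We do not decide whether it tends to zero. Part (c) shows that covering every $(r-1)$-set does have a price, a factor of order $r$ compared with Luo's theorem.

Our building block is the construction of \cite{EIL}. We apply independent copies of it to parts of an edge, and let the rest of the edge decide which copy is used. Independent copies indexed by sets in other parts also appear in \cite{LZ}. A reduction from $r$ to $\log r$ by blocks and checksums was used for the Tur\'an density of $\mathcal D_{r,3}$ in \cite{YZ}. The main new ingredient in (b) is a lemma that repairs a rare family of sets of small codegree, which lets each step of an induction increase the ground set exponentially. The upper bound on $\gamma$ in (c) uses the hypergraph limits of Elek and Szegedy \cite{ES}.

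Section 2 sets up the basic random family and uses it to prove (a). Section 3 proves (b). The two bounds in (c) are proved in Sections 4.1 and 4.2, and Section 5 lists open questions.

\section{Basic Tools and Examples}
We write $X+Y$ for the symmetric difference of two sets, and $X+z$ for $X+\{z\}$. For a family $\cH\subseteq2^V$ and a set $S\subseteq V$, let $L_S(\cH)$ be the graph on $V$ in which distinct $x,y$ are adjacent when $S+x+y\in\cH$. Here $x$ and $y$ are allowed to lie in $S$. The \emph{links} of an $r$-graph $H$ are the graphs $L_S(H)$ with $|S|=r-2$. If all links are $(t-1)$-colorable, then $H$ is $S^r(G)$-free for every $G$ with $\chi(G)\ge t$. All our constructions are of this kind.

The first lemma is the construction of \cite{EIL}, applied to sets of all sizes.

\begin{lemma}\label{test}
For every finite set $V$ there is a random family $\cB\subseteq2^V$ such that $\PP(X\in\cB)>0.288$ for every $X\subseteq V$, and such that, for every outcome and every $S$, the graph $L_S(\cB)$ induces $3$-colorable graphs on $S$ and on $V\setminus S$. In particular, $L_S(\cB)$ is $6$-colorable.
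\end{lemma}
\begin{proof}
For each $k\ge0$ and $v\in V$, choose $a_k(v)\in\mathbb F_2^k$ uniformly and independently. Put $X$ in $\cB$ if the vectors $a_{|X|}(v)$, $v\in X$, form a basis. This has probability at least $\prod_{j\ge1}(1-2^{-j})>0.288$.

On $V\setminus S$ we use $k=|S|+2$. If the vectors of $S$ are dependent, there are no edges. Otherwise the quotient by their span is $\mathbb F_2^2$, and adjacent vertices have distinct nonzero images in it.

On $S$ we use $k=|S|-2$. If the vectors of $S$ do not span, there are no edges. Otherwise their space of linear relations has dimension $2$, and each $x\in S$ gives a functional on this space, namely the coefficient of $x$. If $S+x+y\in\cB$, then no nonzero relation vanishes at both $x$ and $y$. So adjacent vertices give distinct nonzero functionals, and there are only three of these.
\end{proof}

We call such a family a \emph{test}. Tests with different indices are always independent. The simplest use of tests already gives part (a), because $\pi_\ell\ge\pi_{r-2}$ for $\ell\le r-2$.

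\begin{theorem}\label{parta}
If $r\ge3$ and $\chi(G)\ge4$, then $\pi_{r-2}(S^r(G))\ge1/200$.
\end{theorem}
\begin{proof}
Split $V$ into parts $V_i$, $i\in\mathbb Z_3$, of size $n/3$, and set $\iota(v)=i$ for $v\in V_i$. Take a test $\cB_{i,Y}$ on $V_i$ for each $i$ and each $Y\subseteq V\setminus V_i$. An $r$-set $e$ is an edge if
\[
\sum_{v\in e}\iota(v)=0\qquad\text{and}\qquad e\cap V_i\in\cB_{i,\,e\setminus V_i}\ \text{ for all }i\in\mathbb Z_3.
\]

Fix an $(r-2)$-set $S$. Every edge $xy$ of its link has the same value of $\iota(x)+\iota(y)$. So for a suitable naming $\{i,j,k\}=\mathbb Z_3$, every such edge lies inside $V_k$ or joins $V_i$ to $V_j$. The edges inside $V_k$ belong to $L_{S\cap V_k}(\cB_{k,\,S\setminus V_k})$ and avoid $S$. Hence the link is $3$-colorable.

For $x\in V_i\setminus S$ and $y\in V_j\setminus S$, the set $S+x+y$ is an edge with probability more than $0.288^3>0.0238$. The index of each of its three tests contains $x$ or $y$, so disjoint pairs $xy$ give independent events. Choose $n'=n/3-r$ vertices from each of $V_i\setminus S$ and $V_j\setminus S$, and split the pairs between them into $n'$ perfect matchings. By Chernoff's bound, each matching contains at least $0.0235n'$ edges of the link with probability $1-e^{-\Omega(n)}$. A union bound over all $S$ and all matchings gives $\pi_{r-2}\ge0.0235\cdot\frac29>\frac1{200}$.
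\end{proof}

This proof needs two new vertices, since a new vertex cannot change the test applied to its own part. The next section deals with this difficulty.

\section{Codegree Density for Large \texorpdfstring{$r$}{r}}
This section proves the following theorem, which implies part (b).

\begin{theorem}\label{partb}
There is a constant $c>0$ such that, for every $r\ge3$ and infinitely many $n$, some $n$-vertex $r$-graph has $72$-colorable links and minimum codegree at least $c^{\log^*r}n$.
\end{theorem}

We derive it from a statement about sets of all sizes. A \emph{$(d,\delta)$-system} on a finite set $V$ consists of a labelling $\lambda:\binom V2\to[d]$ and families $\cH_1,\dots,\cH_d\subseteq2^V$ with two properties.
\begin{enumerate}
\item[(S1)] For all $S\subseteq V$ and $i,j\in[d]$, the edges of $L_S(\cH_i)$ with label $j$ form an $18$-colorable graph.
\item[(S2)] For every $F\subseteq V$, at least $\delta|V|$ vertices $z$ satisfy $F+z\in\bigcup_i\cH_i$.
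\end{enumerate}

\begin{theorem}\label{systems}
There is a constant $d_0$ such that, for every $r\ge3$ and $k=\log^*r$, there is a $(d_0+160k,\,768^{-k})$-system on a set of size at least $2r\cdot768^k$.
\end{theorem}

\subsection{From Systems to Hypergraphs}
Let $u_1,u_2,\dots$ denote the standard basis vectors of a space $\mathbb F_2^s$. The following observation will let each link single out one family and one label.

\begin{lemma}\label{select}
For every $w\in\mathbb F_2^s$ there are an index $i_0$ and a linear functional $\phi$ such that $\phi(w+u_i)=1$ for all $i\ne i_0$.
\end{lemma}
\begin{proof}
If $w=0$, take the sum of the coordinates. Otherwise choose $i_0$ in the support of $w$, set $\phi(u_i)=1$ for $i\neq i_0$, and choose $\phi(u_{i_0})$ so that $\phi(w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{partb}]
Take the $(d,\delta)$-system of Theorem \ref{systems} on a set $[m]$, so that $\delta m\ge2r$. Split an $n$-set $V$ into equal blocks $V_1,\dots,V_m$. Give a pair between $V_a$ and $V_b$ the label $\lambda(ab)$, give a pair inside a block the label $d+1$, and denote this labelling by $\lambda$ as well. For $e\subseteq V$, let
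\[
\rho(e)=\{a:|e\cap V_a|\text{ is odd}\},
\]
and let $Z(e)$ be the set of vertices of $e$ whose block contains no other vertex of $e$. Take a test $\cB_Z$ on $V$ for each $Z\subseteq V$, and independent uniformly random maps $g,h:V\to\mathbb F_2^{d+1}$. An $r$-set $e$ is an edge if
\begin{enumerate}
\item[(E1)] $e\in\cB_{Z(e)}$;
\item[(E2)] $\sum_{v\in e}g(v)=u_i$ for some $i\in[d]$ with $\rho(e)\in\cH_i$;
\item[(E3)] $\sum_{v\in e}h(v)=\sum_{\{v,v'\}\subseteq e}u_{\lambda(vv')}$.
\end{enumerate}

Fix an $(r-1)$-set $F$. By (S2), at least $\delta m-r\ge\delta m/2$ blocks $V_a$ are disjoint from $F$ and satisfy $\rho(F)+a\in\bigcup_i\cH_i$. For $z$ in these blocks, the sets $Z(F+z)=Z(F)+z$ are distinct. So, given $g$ and $h$ on $F$, the sets $F+z$ are edges independently, each with probability more than $0.288\cdot4^{-d-1}$. By Chernoff's bound and a union bound over $F$, for large $n$ some outcome has minimum codegree at least $\delta4^{-d-1}n/8$. This is at least $c^{\log^*r}n$ for a suitable absolute constant $c>0$.

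Now fix an $(r-2)$-set $S$, and put $h'(x)=h(x)+\sum_{v\in S}u_{\lambda(vx)}$ for $x\notin S$. Let $xy$ be an edge of the link, with index $i$ in (E2) and label $j$. Then
\[
g(x)+g(y)=w+u_i,\qquad h'(x)+h'(y)=w'+u_j,
\]
where $w$ and $w'$ depend only on $S$. Apply Lemma \ref{select} to $w$ and $w'$, obtaining $(i_0,\phi)$ and $(j_0,\phi')$. Color $x$ by the pair $(\phi(g(x)),\phi'(h'(x)))$. Every edge that is monochromatic under these four colors has $i=i_0$ and $j=j_0$. It remains to show that such edges form an $18$-colorable graph. There are none if $i_0=d+1$, so assume $i_0\le d$.

If $j_0\le d$, then sending each vertex to its block maps these edges to edges of $L_{\rho(S)}(\cH_{i_0})$ with label $j_0$, and (S1) applies. If $j_0=d+1$, then these edges lie inside blocks. For distinct $x,y\in V_a\setminus S$ we have $Z(S+x+y)=Z(S)\setminus V_a$, so the edges inside $V_a$ all pass the same test in (E1). They form a $3$-colorable graph by Lemma \ref{test}. Thus the link is $72$-colorable.
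\end{proof}

\subsection{Repairing Rare Sets}
The next lemma gives large degree to every member of a sufficiently rare and scattered family. In such a family, a member $F$ can be recovered from $F+z$ for many vertices $z$, so $z$ itself can choose the test applied to $F$.

\begin{lemma}\label{repair}
Let $n$ be large, $|V|=n$, and $W\subseteq V$ with $|W|=n/3$. Let $\cX\subseteq2^V$ be a random family. Suppose that $\PP(X\in\cX)\le n^{-7}$ for every $X$, and that these events are mutually independent for any collection of sets whose intersections with $W$ are distinct. Then for some outcome of $\cX$ there are families $\cR_1,\dots,\cR_{40}\subseteq2^V$ such that
\begin{enumerate}
\item[(i)] every graph $L_S(\cR_s)$ is $7$-colorable;
\item[(ii)] for every $F\in\cX$, at least $n/6$ vertices $z$ satisfy $F+z\in\bigcup_s\cR_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $X$ \emph{close} to $F$ if $|X+F|\le6$. At most $n^6$ sets are close to a given set. Let $k=\lceil n/72\rceil$. The probability that some $F\subseteq V$ is close to $k$ members of $\cX$ having distinct intersections with $W$ is at most $2^nn^{6k}n^{-7k}<1$. Fix an outcome in which this does not occur.

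Call $z\in W$ \emph{safe} for $F$ if $z\notin X+F$ for every $X\in\cX$ close to $F$. These sets $X$ have fewer than $n/72$ distinct intersections with $W$, and each intersection makes at most six vertices unsafe. So fewer than $n/12$ vertices of $W$ are unsafe for $F$.

Take a test $\cB_{z,s}$ on $V$ for each $z\in W$ and $s\in[40]$. Call $z$ \emph{useless} for $F$ if $F\notin\cB_{z,s}$ for all $s$. For fixed $F$, the vertices of $W$ are useless independently, each with probability at most $(3/4)^{40}<2^{-16}$. The probability that some $F$ has at least $n/12$ useless vertices is therefore less than $2^n2^{n/3}2^{-16n/12}=1$. Fix tests for which no $F$ does, and define
\[
\cR_s=\{F+z:\ F\in\cX,\ z\text{ is safe for }F,\ F\in\cB_{z,s}\}.
\]
Then (ii) holds.

Each edge $xy$ of $L_S(\cR_s)$ has a \emph{witness} $z$, meaning that $F=S+x+y+z$ lies in $\cX\cap\cB_{z,s}$ and $z$ is safe for $F$. Fix a witness for each edge.

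Suppose first that every edge contains its witness. If $xy$ has witness $y$, then $S+x\in\cX$, and $S+y\notin\cX$ because $y$ is safe for $S+x$. So the graph is bipartite.

Otherwise some edge $x_0y_0$ has a witness $z_0\notin\{x_0,y_0\}$. Put $F_0=S+x_0+y_0+z_0$. For any edge $xy$ with witness $z$, the set $F=S+x+y+z$ belongs to $\cX$ and is close to $F_0$. As $z_0$ is safe for $F_0$, it does not lie in
\[
F+F_0=\{x\}+\{y\}+\{z\}+\{x_0\}+\{y_0\}+\{z_0\}.
\]
Hence $z_0\in\{x,y,z\}$. So every edge avoiding $z_0$ has witness $z_0$, and is an edge of the $6$-colorable graph $L_{S+z_0}(\cB_{z_0,s})$. One more color for $z_0$ gives (i).
\end{proof}

\subsection{The Induction Step}
\begin{lemma}\label{step}
Suppose there is a $(d,\delta)$-system on $[m]$. Let $n$ be a multiple of $3m$ that is large enough for Lemma \ref{repair} and satisfies $10^6\ln n\le\delta m$. Then there is a $(d+160,\,\delta/768)$-system on a set of size $n$.
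\end{lemma}
\begin{proof}
Let the given system be $\lambda,\cH_1,\dots,\cH_d$. Split an $n$-set $V$ into equal parts $A,B,C$, and split $A$ into equal blocks $A_1,\dots,A_m$. Put $\rho(X)=\{a:|X\cap A_a|\text{ is odd}\}$.

We use four kinds of tests. Those of the first kind are tests $\cB^1_{Y,a}$ on $A_a$, one for each $Y\subseteq B\cup C$ and $a\in[m]$. They determine
\[
Z(X)=\bigcup\bigl\{A_a:\ X\cap A_a\in\cB^1_{X\setminus A,\,a}\bigr\},
\]
the union of the blocks on which $X$ passes. The other kinds are tests on $V$, indexed by the sets or triples of sets shown below. They define the families
\begin{align*}
\cP_2&=\bigl\{X:X\in\cB^2_{X\setminus A,\ Z(X),\ X\cap Z(X)}\bigr\},\\
\cP_3&=\bigl\{X:X\in\cB^3_{X\setminus B}\bigr\},\qquad
\cP_4=\bigl\{X:X\in\cB^4_{X\setminus C}\bigr\}.
\end{align*}
For $i\in[d]$ let
\[
\cH_i'=\{X\in\cP_2\cap\cP_3\cap\cP_4:\ \rho(X)\in\cH_i\}.
\]
Give a pair between $A_a$ and $A_b$ the label $\lambda(ab)$, a pair inside a block the label $d+1$, and every other pair the label $d+2$.

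\smallskip
\noindent\emph{Coloring.} We check (S1) for $\cH_i'$, for any outcome of the tests. Fix $S$. An edge of $L_S(\cH_i')$ between $A_a$ and $A_b$ gives the edge $ab$ of $L_{\rho(S)}(\cH_i)$ with the same label. This settles the labels in $[d]$.

Edges inside $B$ lie in $L_S(\cB^3_{S\setminus B})$, and edges inside $C$ lie in $L_S(\cB^4_{S\setminus C})$. So the edges with label $d+2$ can be colored with six colors on $B$, six on $C$ and one on $A$.

For the label $d+1$ it suffices to color one block $A_a$. Put $Z'=Z(S)\setminus A_a$, and consider the graphs
\[
L_{S\cap A_a}\bigl(\cB^1_{S\setminus A,\,a}\bigr)\qquad\text{and}\qquad L_S\bigl(\cB^2_{S\setminus A,\ Z',\ S\cap Z'}\bigr).
\]
Color $x\in A_a$ by whether it lies in $S$ and by the two $3$-colorings that Lemma \ref{test} gives for these graphs. This uses $18$ colors. If distinct $x,y$ have the same color, then they are nonadjacent in the first graph, so $Z(S+x+y)=Z'$. They are also nonadjacent in the second graph, so $S+x+y\notin\cP_2$. Hence the coloring is proper.

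\smallskip
\noindent\emph{Degrees.} For $F\subseteq V$, let $T_0(F)$ be the union of the blocks $A_a$ with $\rho(F)+a\in\bigcup_i\cH_i$. There are at least $\delta m$ such blocks, so $|T_0(F)|\ge\delta n/3$. Define
\begin{align*}
T_1(F)&=\{z\in T_0(F):z\in Z(F+z)\},\\
T_j(F)&=\{z\in T_{j-1}(F):F+z\in\cP_j\}\qquad(j=2,3,4).
\end{align*}
Let $\cX_j$ be the family of sets $F$ for which $j$ is the least index with $|T_j(F)|<|T_{j-1}(F)|/4$. If $F$ lies in no $\cX_j$, then $|T_4(F)|\ge\delta n/768$, and $F+z\in\bigcup_i\cH_i'$ for all $z\in T_4(F)$.

We fix the four kinds of tests in order. Once the kinds before $j$ are fixed, $\cX_j$ is a random family determined by the tests of kind $j$. We claim that it satisfies the hypotheses of Lemma \ref{repair}.

For $j=1$, the proportions $|T_1(F)\cap A_a|/|A_a|$, over the blocks in $T_0(F)$, are independent and have means above $0.288$. For $j\ge2$, the sets $F+z$ with $z\in T_{j-1}(F)$ are subjected to distinct tests of kind $j$. This is clear for $j=3,4$, as $z\in A$. For $j=2$, suppose that $z\ne z'$ lie in $T_1(F)$ and that $Z(F+z)=Z(F+z')=Z$. Then $z\in Z$, so $(F+z)\cap Z\ne(F+z')\cap Z$, and the indices differ. Moreover, $F$ can enter $\cX_j$ only if $|T_{j-1}(F)|\ge|T_0(F)|/64\ge\delta m/64$.

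In each case, then, $F\in\cX_j$ requires an average of at least $\delta m/64$ independent $[0,1]$-valued variables, each with mean above $0.288$, to be less than $1/4$. Hoeffding's inequality gives
\[
\PP(F\in\cX_j)\le\exp\bigl(-2(0.038)^2\delta m/64\bigr)\le n^{-7}.
\]

For $j=1,2,4$, the index of each test of kind $j$ used in deciding whether $F\in\cX_j$ determines $F\cap B$. For $j=3$ it determines $F\cap C$. So the independence hypothesis holds with $W=B$ or $W=C$, respectively. This proves the claim.

We fix the tests of kind $j$ as in Lemma \ref{repair}, and obtain $40$ families in which each $F\in\cX_j$ has at least $n/6$ neighbors $F+z$. The resulting $160$ families, together with $\cH_1',\dots,\cH_d'$, satisfy (S1) and (S2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{systems}]
Let $m_0$ be a large constant and $d_0=\binom{m_0}2$. Giving all pairs distinct labels and taking every family to be $2^{[m_0]}$ yields a $(d_0,1)$-system on $[m_0]$. Put
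\[
m_{k+1}=3m_k2^{\lceil\sqrt{m_k}\rceil}.
\]
As $m_0$ is large, $m_k\ge768^{4k}$, and hence
\[
768^{-k}m_k\ge m_k^{3/4}\ge10^6\ln m_{k+1}.
\]
By Lemma \ref{step} and induction, there is a $(d_0+160k,768^{-k})$-system on $[m_k]$ for every $k$. The numbers $x_k=\sqrt{m_k}/4$ satisfy $x_0\ge2$ and $x_{k+1}\ge2^{x_k}$. So for $k=\log^*r$ we have $x_k\ge r$, and $768^{-k}m_k\ge\sqrt{m_k}\ge2r$.
\end{proof}

Taking unions gives densities close to $1$.

\begin{corollary}
If $\chi(G)>72^k$, then $\gamma(S^r(G))\ge1-(1-c^{\log^*r})^k$. In particular, $\gamma(\mathcal D_{r,t})\to1$ as $r\to\infty$ if $t$ grows at least as fast as some fixed iterated logarithm of $r$.
\end{corollary}
\begin{proof}
Take the union of $k$ copies of the $r$-graph of Theorem \ref{partb}, with the vertices permuted independently at random. Its links are $72^k$-colorable. The $k$ neighborhoods of a fixed $(r-1)$-set $F$ are independent, and given their sizes they are uniformly random subsets of $V\setminus F$. Fix $\varepsilon>0$. By Hoeffding's inequality for sampling without replacement, with probability $1-e^{-\Omega(n)}$ they miss at most $((1-c^{\log^*r})^k+\varepsilon)n$ vertices. A union bound over $F$ finishes the proof.
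\end{proof}

\section{Codegree Density for Large \texorpdfstring{$t$}{t}}
\subsection{The Upper Bound}
\begin{theorem}\label{upper}
Fix $r\ge3$ and $0<\theta<1/(2r)$. There is $\beta_0>0$ such that, if $0<\beta\le\beta_0$, $\chi(G)=t$ and $\gamma(S^r(G))\ge1-\beta$, then
\[
\beta t\Bigl(\frac1{r-1}+(r+4)\theta\Bigr)\ge(1-r\theta)^2.
\]
\end{theorem}

We use the following theorem of Elek and Szegedy. A \emph{hypergraphon} is a measurable set $\cW$ of vectors $(\zeta_K)_{\emptyset\ne K\subseteq[r]}$ with entries in $[0,1]$ that is invariant under permutations of $[r]$. Given numbers $\zeta_K$ indexed by subsets of some vertex set, call an $r$-set $e$ \emph{present} if $(\zeta_K)_{\emptyset\neq K\subseteq e}\in\cW$.

\begin{theorem}[\cite{ES}]\label{limit}
Every sequence of $r$-graphs whose orders tend to infinity has a subsequence $(H_n)$ and a hypergraphon $\cW$ with the following property. For every $r$-graph $D$, the homomorphism density of $D$ in $H_n$ converges to the probability that all edges of $D$ are present, when the $\zeta_K$ are independent and uniform in $[0,1]$.
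\end{theorem}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $\cW$ be a limit of $S^r(G)$-free $r$-graphs with minimum codegree at least $(1-\beta-o(1))n$. We record two facts.

First, the homomorphism densities of several edges through a common $(r-1)$-set are the moments of the normalized codegree. Hence for each $v\in[r]$,
\begin{equation}\label{codeg}
\PP\bigl(\zeta\notin\cW\ \big|\ (\zeta_K)_{K\not\ni v}\bigr)\le\beta\quad\text{almost surely}.
\end{equation}
Second, $\mathcal D_{r,t}$ has density zero in $\cW$. Otherwise, by a theorem of Erd\H os \cite{Erdos}, the $r$-graphs would contain arbitrarily large blow-ups of $\mathcal D_{r,t}$, and these contain $S^r(G)$.

\smallskip
\noindent\emph{Blocked pairs.} For distinct $a,b\in[r]$, let $\E_{ab}$ denote integration over all coordinates $\zeta_K$ with $\{a,b\}\subseteq K$. For distinct $a,b,v$ put
\[
R_{ab}=\{\E_{ab}\one_{\cW}=0\},\qquad Q_{abv}=\{\E_{bv}\one_{R_{ab}}>\theta\},\qquad R^*_{ab}=R_{ab}\setminus\bigcup_vQ_{abv}.
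\]
Up to a null set, $R_{ab}$ is disjoint from $\cW$. So $\PP(R_{ab})\le\beta$, and $\PP(Q_{abv})\le\beta/\theta$ by Markov's inequality. Neither $Q_{abv}$ nor $R_{vb}$ depends on the coordinates whose index contains $\{b,v\}$. Therefore
\[
\PP(R^*_{ab}\cap R^*_{vb})\le\E\bigl[(\E_{bv}\one_{R_{ab}})(1-\one_{Q_{abv}})\one_{R_{vb}}\bigr]\le\theta\beta.
\]
By symmetry, all the events $R^*_{ab}$ have the same probability $p$. For fixed $b$, the union of these $r-1$ events has probability at most $\beta$. So $(r-1)p-\binom{r-1}2\theta\beta\le\beta$, which gives
\begin{equation}\label{pbound}
p\le\frac{\beta}{r-1}+r\theta\beta.
\end{equation}

Fix an $(r-2)$-set $S$ and further vertices, called \emph{petals}. Call a pair of petals $x,y$ \emph{blocked} if $R_{xy}$ holds for the coordinates of $S+x+y$. Given all coordinates whose index contains at most one petal, the sets $S+x+y$ are present independently, and each unblocked pair gives a present set with positive probability. As $\mathcal D_{r,t}$ has density zero, almost surely any $t$ petals include a blocked pair. This remains true under any distribution of the coordinates that is absolutely continuous with respect to the uniform one.

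\smallskip
\noindent\emph{Correlated petals.} Put
\[
k=\lceil\theta^{-3}\rceil,\qquad N=\Bigl\lfloor\frac1{\theta\beta k^{r-2}}\Bigr\rfloor,\qquad M=Nk^{r-2}.
\]
For $\beta_0$ small, we have $k^{r-2}\beta\le1$ and $1/(2\theta\beta)\le M\le1/(\theta\beta)$. The petals are the $M$ pairs $x=(i,\mathbf j)$ with $i\in[N]$ and $\mathbf j\in[k]^S$. Petals with the same $i$ form a \emph{cloud}. For $K\subseteq S$, possibly empty, set
\[
\zeta_{K+x}=\eta_{i,K,\mathbf j|_K}+\varepsilon\,\xi_{K,x}\pmod 1,
\]
where $\varepsilon>0$ is small. The variables $\eta$, the variables $\xi$ and all other coordinates $\zeta_K$ are independent and uniform in $[0,1]$. The resulting distribution of the coordinates is absolutely continuous.

If $x,y$ lie in different clouds, then the coordinates of $S+x+y$ are independent and uniform. If they are distinct petals of one cloud, then their vectors $\mathbf j$ differ at some $v\in S$. The coordinates of $S+x+y$ whose index contains $v$ are then independent and uniform, and independent of its other coordinates. By \eqref{codeg} and absolute continuity, such a pair is blocked with probability at most $\beta$.

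Delete a petal $x$ if $Q_{xyv}$ holds for some $v\in S$ and some $y$ in another cloud. To bound the probability of this, fix $x$ and $v$. Group the petals $y$ of the other clouds into at most $M/k$ lines, each consisting of $k$ petals of one cloud whose vectors $\mathbf j$ agree outside $v$. The event $Q_{xyv}$ involves $y$ only through the coordinates $\zeta_{K+y}$ with $K\subseteq S\setminus\{v\}$. Replacing these by the corresponding variables $\eta$ gives an event of probability at most $\beta/\theta$ that is the same for all $y$ on a line. Since translation is continuous in $L^1$, this replacement changes $Q_{xyv}$ on a set whose probability tends to $0$ with $\varepsilon$. So, for small $\varepsilon$, the petal $x$ is deleted with probability at most
\[
(r-2)\frac Mk\cdot\frac\beta\theta+\theta\le r\theta.
\]

Let $\Gamma$ be the graph of blocked pairs on the remaining petals, with $m$ vertices and $f$ edges. Its independence number is less than $t$, so Tur\'an's theorem gives $m^2\le t(m+2f)$. Every edge $xy$ of $\Gamma$ between different clouds satisfies $R^*_{xy}$. Hence
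\[
\E[m+2f]\le M+Mk^{r-2}\beta+M^2p\le2M+M^2p.
\]
Also $\E[m^2]\ge(\E m)^2\ge(1-r\theta)^2M^2$. Thus
\[
(1-r\theta)^2\le t\Bigl(\frac2M+p\Bigr)\le t(4\theta\beta+p),
\]
and \eqref{pbound} completes the proof.
\end{proof}

\subsection{Lower Bound Construction}
We order the vertices and use two alternating sums to separate all consecutive pairs of an edge. The idea is related to the random tournament constructions in \cite{CN,FPVV}.

\begin{theorem}\label{lower}
If $r\ge3$, $q\ge2$ and $\chi(G)>(r-1)q$, then $\gamma(S^r(G))\ge(1-1/q)^2$.
\end{theorem}
\begin{proof}
Let $V=[n]$, and take independent uniformly random maps $g_1,g_2:2^V\to\mathbb Z_q$. An $r$-set $e=\{v_1<\dots<v_r\}$ has the two partitions
\[
P_1:\ \{v_1,v_2\},\{v_3,v_4\},\dots\qquad\quad P_2:\ \{v_1\},\{v_2,v_3\},\{v_4,v_5\},\dots,
\]
where the last part may be a singleton. Define
\[
\Phi_i(e)=\sum_T(-1)^{\sigma(T)}g_i(T).
\]
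Here $T$ ranges over the sets containing exactly one vertex from each part of $P_i$, and $\sigma(T)$ counts the two-element parts from which $T$ takes the larger vertex. Let $e$ be an edge if $\Phi_1(e)\ne0$ and $\Phi_2(e)\ne0$.

Fix an $(r-1)$-set $F$, and condition on the values of $g_1,g_2$ on subsets of $F$. For $z\notin F$, the remaining terms of $\Phi_i(F+z)$ are indexed by subsets of $F+z$ containing $z$, and there is at least one such term. So the values $\Phi_i(F+z)$ are independent and uniform over all $i$ and $z$. By Chernoff's bound and a union bound, some outcome has minimum codegree $((1-1/q)^2-o(1))n$.

An $(r-2)$-set $S$ cuts $V\setminus S$ into $r-1$ intervals, some possibly empty. If $x<y$ lie in the same interval, then they are consecutive in $S+x+y$, so $\{x,y\}$ is a part of $P_1$ or of $P_2$, say of $P_i$. The index $i$ and the other parts of $P_i$ depend only on $S$ and the interval. It follows that $\Phi_i(S+x+y)=\psi(x)-\psi(y)$ for a function $\psi$ from the interval to $\mathbb Z_q$. This function properly colors the link on that interval, so the whole link is $(r-1)q$-colorable.
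\end{proof}

\begin{proof}[Proof of the Main Theorem]
Parts (a) and (b) follow from Theorems \ref{parta} and \ref{partb}. For (c), Theorem \ref{lower} with $q=\lfloor(t-1)/(r-1)\rfloor$ gives
\[
1-\gamma(S^r(G))\le\frac2q=\frac{2(r-1)+o(1)}t.
\]
In particular, $\beta=\max\{1-\gamma(S^r(G)),\,1/t\}$ tends to $0$ as $t\to\infty$. Since $\theta$ in Theorem \ref{upper} is arbitrarily small, $\beta t\ge r-1-o(1)$. For large $t$ this exceeds $1$, so $\beta=1-\gamma(S^r(G))$, and (c) follows.
\end{proof}

\section{Concluding Remarks and Open Questions}
Each application of Lemma \ref{step} loses a constant factor in the degree, and we do not see how to avoid this. The codegree form of the daisy conjecture therefore remains open, although by Theorem \ref{partb} any decay for $t\ge73$ must be extremely slow.

\begin{question}
Is there a fixed $t$ with $\inf_r\gamma(\mathcal D_{r,t})>0$?
\end{question}

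We have not tried to optimize the number $73$. The case $t=4$ seems to need another idea, because Lemma \ref{step} combines two tests on each block.

\begin{question}
How does $\gamma(\mathcal D_r)$ behave as $r\to\infty$?
\end{question}

Finally, part (c) leaves a factor of $2$ undetermined.

\begin{question}
For fixed $r$, does $t\,(1-\gamma(\mathcal D_{r,t}))$ converge as $t\to\infty$, and to what value?
\end{question}

\end{document}
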